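\documentclass[aip,cha,numerical,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Saturation and ejection of an intrinsic localized mode by a weak impurity in a driven 1-D lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A driven intrinsic localized mode (ILM) in a cantilever array has been observed to hop toward or away from an impurity when its natural frequency and an even linear local mode lie symmetrically about the driver. We prove that this frequency condition is not sufficient, and we find the nonlinear condition that decides the outcome when the impurity and the damping are weak. Two coefficients of the pure lattice, $\beta$ and $\kappa$, separate two classes. If $|\kappa|<|\beta|$, the parametric instability saturates at small amplitude and the ILM never leaves its site. If $|\kappa|>|\beta|$, then above an explicit threshold the ILM is ejected: its lateral vibration reaches an amplitude that stays finite as the impurity and damping tend to zero. On one side of the resonance this threshold is higher than the linear one. The proofs apply to the full equations of motion of any finite mirror symmetric lattice with uniform damping, under stated stability and nonresonance conditions, and use no rotating wave approximation. For a weakly coupled di-element array $\beta$ and $\kappa$ are found in closed form, and both classes occur.
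\end{abstract}

\maketitle

\begin{quotation}
A driven nonlinear lattice can hold vibrational energy on a few sites, and a nearby impurity can make this excitation jump. The jump begins when the driver amplifies two small vibrations together, one of which rocks the excitation sideways. Linear theory tells when the rocking starts but not whether it becomes large. As the two vibrations grow their frequencies shift, which tends to end the amplification. They also drive each other through a second process that needs no impurity. We show that the stronger of these two effects determines the outcome. In one class of lattices a weak impurity produces only a small steady rocking. In the other it starts a runaway.
\end{quotation}

\section{Introduction}

Nonlinearity and discreteness allow a perfect lattice to support an intrinsic localized mode (ILM).\cite{ST} In a micromechanical array such a mode can be locked to a driver and moved with a laser-induced impurity,\cite{EPL} and impurities have also been used to move ILMs in a macroscopic array.\cite{KH} The linear response of the locked state contains the natural frequency (NF) of the ILM\cite{PRL,PRE} together with linear local modes (LLMs).\cite{LLM}

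Sato \emph{et al.}\cite{Sato} followed these resonances through the hopping transition. For both attraction and repulsion, their measurements and simulations placed it at
\begin{equation}
f_{NF}+f_{even\text{-}LLM}=2F, \label{eq:sum}
\end{equation}
where $F$ is the driver frequency. They attributed the hop to parametric amplification of the two modes and expected the same behavior in driven 1-D lattices generally. Their argument concerns the small signal gain. It gives no formula for the threshold and does not determine how large the amplified motion becomes.

Related problems have been studied numerically. These include oscillatory instabilities of dissipative breathers,\cite{Marin} undriven lattice solitons near a defect,\cite{Palmero} and, recently, soliton hopping between optical resonators.\cite{Desh} The linear threshold of a damped sum resonance is classical.\cite{YS} The closest nonlinear result we know is that of Sokol'skii\cite{Sok} for an undamped equilibrium with two degrees of freedom, equal frequencies and opposite energy signs. When the linear problem is diagonalizable, such an equilibrium is stable if the resonant quartic energy at equal actions has no zero as a function of phase, and unstable if it has a simple zero. We borrow that distinction and the Chetaev type of argument behind it. That result does not cover damping, detuning, an impurity or the remaining lattice modes.

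Here all four are included. We find that a linearly unstable ILM can be confined to its site for all time, and we obtain the threshold for ejection when the instability does not saturate. The next section describes the model and defines the coefficients. Section~\ref{sec:results} states the results. Section~\ref{sec:deriv} proves them, evaluates the coefficients for a di-element array and makes contact with the measurements.

\section{Theoretical method and procedure}

\subsection{Lattice model}

Consider $N$ oscillators obeying
\begin{equation}
m_i\ddot x_i+2\gamma m_i\dot x_i+\frac{\partial V}{\partial x_i}+\delta\frac{\partial U}{\partial x_i}=m_i\alpha\cos\Omega t ,\label{eq:newton}
\end{equation}
with $\Omega=2\pi F$. The cantilever model of Ref.~\onlinecite{Sato} has $\gamma=1/(2\tau)$, where $\tau$ is the relaxation time, and
\begin{equation}
V=\sum_i\Big[\frac{k_{2O,i}}{2}x_i^2+\frac{k_{4O}}{4}x_i^4+\sum_j\frac{k_{2I}^{(j)}}{2}(x_i-x_{i+j})^2+\frac{k_{4I}}{4}(x_i-x_{i+1})^4\Big].\label{eq:V}
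\end{equation}
An impurity at site $n$ corresponds to $U=k_{2O,n}x_n^2/2$ and $\delta=k'_{2O,n}/k_{2O,n}-1$. In general we require only that $V$ and $U$ be smooth, and that $V$ and the mass matrix $M$ be invariant under reflection about the ILM center.

\subsection{Localized vibrational modes}

Three assumptions are made about the pure undamped lattice, $\gamma=\delta=0$, at a driver frequency $\Omega_0$.

(A1) The ILM $x^0(t)$ has the period of the driver, is mirror symmetric, and is even in $t$.

(A2) All solutions of $M\ddot\xi+V''(x^0)\xi=0$ are bounded. Floquet theory then gives
\begin{equation}
\xi=\sum_{k=1}^N\,[a_ke_k(t)+\text{c.c.}],\qquad a_k\propto e^{-i\nu_kt},\label{eq:modes}
\end{equation}
with periodic $e_k$. We normalize $u_k=e_ke^{-i\nu_kt}$ by $i(\bar u_k\cdot M\dot u_k-\text{c.c.})=1$ and take the $a_k$ to be canonical, so that $i\dot a_k=\partial H/\partial\bar a_k$. Then $\nu_k=2\pi(f_k-F)$ modulo $\Omega_0$, where $f_k$ is the frequency of the mode itself rather than of its four-wave mixing partner.

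(A3) Mode 1, the NF, is unchanged by the reflection. Mode 2 changes sign; it is the even LLM in the terminology of Ref.~\onlinecite{Sato}. They satisfy Eq.~(\ref{eq:sum}), so $\nu_1=-\nu_2=\nu$. Modulo $\Omega_0$, no sum of one or three of the numbers $\pm\nu_k$ vanishes (repetitions allowed), and
\begin{equation}
4\nu\ne0,\qquad \nu_k\ne\pm\nu,\ \pm3\nu,\qquad \nu_k+\nu_l\ne0,\ \pm2\nu\qquad(k,l\ge3).\label{eq:nonres}
\end{equation}
Degeneracies and four-wave resonances among the band modes are permitted.

Modes 1 and 2 are each nondegenerate within their symmetry class. By (A1) their phases can therefore be chosen so that $e_k(-t)=\bar e_k(t)$, and we do so.

\subsection{Coupling coefficients}

The impurity deforms the ILM by $\delta\,y(t)$, where $y$ is the periodic solution of $M\ddot y+V''(x^0)y=-\nabla U(x^0)$. The stiffness matrix changes by $\delta K$, with $K=U''(x^0)+V'''(x^0)y$. Writing $\langle\cdot\rangle$ for a time average, define the coupling and the detuning by
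\begin{equation}
g=g_1\delta,\quad g_1=\langle e_1\cdot Ke_2\rangle;\qquad
\sigma=\sigma_0+\sigma_1\delta,\quad \sigma_1=\tfrac12\sum_{k=1,2}\langle\bar e_k\cdot Ke_k\rangle .\label{eq:gs}
\end{equation}
Here $\sigma_0=\pi(f_{NF}+f_{even\text{-}LLM}-2F)$ is evaluated in the pure lattice, to first order in $\Omega-\Omega_0$. Since $K$ is even in $t$, $g$ is real.

Next let $\xi$ be the linear solution containing only modes 1 and 2, with $|a_1|^2=|a_2|^2=I$ and $\arg(a_1a_2)=\phi$. Let $\xi^{(2)}$ be the forced solution of $M\ddot\xi^{(2)}+V''\xi^{(2)}=-\frac12V'''[\xi,\xi]$, which is nonresonant by (A3). The nonlinear coefficients are defined by
\begin{equation}
\Big\langle\tfrac1{24}V''''[\xi,\xi,\xi,\xi]+\tfrac14V'''[\xi,\xi,\xi^{(2)}]\Big\rangle=I^2\chi(\phi),\qquad \chi(\phi)=\beta+\kappa\cos2\phi .\label{eq:bk}
\end{equation}
Section~\ref{sec:amp} shows that the average has this form. The coefficient $\beta$ measures the nonlinear detuning. The coefficient $\kappa$ measures the creation of two NF--LLM pairs at once, a process that mirror symmetry allows without an impurity.

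Throughout, $(\gamma,\delta,\Omega-\Omega_0)$ is $\epsilon$ times a fixed triple with $\gamma>0$. The ILM continues to a periodic solution within $O(\epsilon)$ of $x^0$, and $a=(a_1,\dots,a_N)$ now denotes the deviation from that solution.

\section{\label{sec:results}Analytical results}

Statements (R1)--(R4) concern the exact solutions of Eq.~(\ref{eq:newton}). They hold under (A1)--(A3) for all sufficiently small $\epsilon$.

\subsection{Onset of lateral oscillation}

\textbf{(R1)} \emph{The ILM is asymptotically stable for $|g|<g_0$ and unstable for $|g|>g_0$, where $g_0=\sqrt{\sigma^2+\gamma^2}$.}

This is the classical sum resonance threshold.\cite{YS} Its nonlinear continuation is the function
\begin{equation}
G(I)=\frac{PQ+\gamma^2}{\sqrt{Q^2+\gamma^2}},\qquad P=\sigma+(\beta+\kappa)I,\quad Q=\sigma+(\beta-\kappa)I,\label{eq:G}
\end{equation}
for which $G(0)=g_0$.

\textbf{(R2)} \emph{Each root $I>0$ of $G(I)=|g|$ with $G'(I)>0$ gives a sustained lateral oscillation. For any prescribed tolerance, an open set of solutions has $|a_1|^2/I$ and $|a_2|^2/I$ within that tolerance of one, and the other $|a_k|^2/I$ within it of zero, for all $t\ge0$.}

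\subsection{Saturating lattices}

\textbf{(R3)} \emph{If $|\kappa|<|\beta|$, every solution that starts sufficiently near the ILM satisfies $|a(t)|=O(\sqrt\epsilon)$ uniformly for all $t\ge0$. This holds for any fixed values of $g/\gamma$ and $\sigma/\gamma$.}

In this class the ILM does not hop, even when Eq.~(\ref{eq:sum}) is satisfied and the gain is many times the loss.

\subsection{Explosive lattices}

\textbf{(R4)} \emph{If $|\kappa|>|\beta|$, define}
\begin{equation}
g_c=\max_{I\ge0}G(I).\label{eq:gc}
\end{equation}
\emph{There is an $r_0>0$, depending only on the pure undamped lattice and its ILM, with the following property. For $|g|>g_c$, every solution that starts sufficiently near the ILM, apart from those on its stable manifold of codimension two, reaches $|a|=r_0$. For $g_0<|g|<g_c$ a sustained oscillation of type (R2) exists. Moreover $g_c=g_0$ if $\sigma\kappa\le0$, and $g_c>g_0$ if $\sigma\kappa>0$.}

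We call this growth to $r_0$ \emph{ejection}. The amplitude $r_0$ does not shrink with the impurity strength. The threshold $g_c$ is the coupling at which the last stable small amplitude state is lost. When $\sigma\kappa>0$ the maximum in Eq.~(\ref{eq:gc}) lies at the unique real root of
\begin{equation}
\ell Q^3+(2\ell-1)\gamma^2Q+(1-\ell)\sigma\gamma^2=0,\qquad \ell=\frac{\beta+\kappa}{\beta-\kappa}<0 .\label{eq:cubic}
\end{equation}

\textbf{(R5)} \emph{Both classes occur, with $g_1\neq0$, for site-centered ILMs of the cantilever potential (\ref{eq:V}) on arbitrarily long rings.}

Thus Eq.~(\ref{eq:sum}) does not imply hopping even within that model. Ejection is necessary for a hop, but (R4) does not determine where the ILM comes to rest.

\section{\label{sec:deriv}Derivations and comparison with experiment}

\subsection{\label{sec:amp}Amplitude equations}

Rescale time by $\Omega/\Omega_0$ so that the period is fixed. No $\nu_k$ vanishes modulo $\Omega_0$, so the implicit function theorem continues the ILM in $\epsilon$. Let $(\xi,\varpi)$ be the deviations of position and momentum from it. The friction term splits as
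\[
(0,-2\gamma\varpi)=-\gamma(\xi,\varpi)+\gamma(\xi,-\varpi).
\]
The second part is Hamiltonian, generated by $\gamma\,\xi\cdot\varpi$. The first is unchanged by any linear change of variables.

Pass to the Floquet amplitudes. A near-identity periodic canonical transformation removes the nonresonant quadratic terms of order $\epsilon$, and the nonresonant cubic and quartic terms of order $\epsilon^0$. By (A3) no cubic term is resonant. The result is
\begin{equation}
i\dot a_k=\nu_ka_k+\frac{\partial(Z_2+Z_4)}{\partial\bar a_k}-i\gamma a_k+O(\epsilon^2|a|+\epsilon|a|^2+|a|^4),\label{eq:nf}
\end{equation}
valid in a neighborhood of $a=0$ that is independent of $\epsilon$. Here $Z_2\propto\epsilon$ and $Z_4$ are the resonant quadratic and quartic terms. The remainder is smooth and includes the effect of the transformation on $-i\gamma a$.

Put $w=(a_3,\dots,a_N)$, $W=|w|^2$ and $D=|a_1|^2-|a_2|^2$. Equation~(\ref{eq:nonres}) has three consequences. No resonant term is linear in $w$. Those quadratic in $w$ contain $\bar w_kw_l$ and so conserve $W$. Those free of $w$ are polynomials in $|a_1|^2$, $|a_2|^2$, $a_1a_2$ and $\bar a_1\bar a_2$, and so conserve $D$.

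At $w=0$, $Z_2$ is the average of the quadratic perturbation along the linear motion. The impurity contributes $\langle\frac12\delta\,\xi\cdot K\xi\rangle$. The change of $\Omega$ respects the mirror symmetry, so it only shifts $\nu_1$ and $\nu_2$.

Friction contributes nothing to this average. The term $\xi\cdot\varpi$ is the time derivative of $\frac12\xi\cdot M\xi$. The $O(\gamma)$ deformation of the ILM is odd in $t$, which removes its contribution to $|a_k|^2$, and mirror symmetric, which removes its contribution to $a_1a_2$. Hence
\begin{equation}
Z_2|_{w=0}=\sigma(|a_1|^2+|a_2|^2)+g(a_1a_2+\text{c.c.})+\sigma'D ,\label{eq:Z2}
\end{equation}
with a real constant $\sigma'$ that will play no role.

If $S_3$ generates the transformation that removes the cubic energy $H_3$, then $Z_4$ is the resonant part of $H_4+\frac12\{H_3,S_3\}$. The displacement generated by $S_3$ is $\xi^{(2)}$, so $\{H_3,S_3\}=\frac12V'''[\xi,\xi,\xi^{(2)}]$. Thus $Z_4$ at $w=D=0$ is the left side of Eq.~(\ref{eq:bk}). Reflection makes it even in $a_2$, and time reversal makes it even in $\phi$. This gives the right side.

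Now write $a_k=\sqrt\epsilon\,A_ke^{-i\nu_kt}$ and $s=\epsilon t$. In the scaled equations $\gamma,\sigma,g,Z_2,I,D$ and $W$ are measured in units of $\epsilon$. Equation~(\ref{eq:nf}) becomes the autonomous \emph{limit system}
\begin{equation}
i\frac{dA_k}{ds}=\frac{\partial(Z_2+Z_4)}{\partial\bar A_k}-i\gamma A_k\label{eq:limit}
\end{equation}
plus a remainder that vanishes at $A=0$. On bounded sets the remainder and its derivative in $A$ are $O(\sqrt\epsilon)$, uniformly in $s$.

In the limit system $dW/ds=-2\gamma W+O(W^{3/2})$ on bounded sets. The subspace $w=0$ is invariant, and on it $dD/ds=-2\gamma D$, a damped Manley--Rowe relation. On $w=D=0$, with $A_1A_2=Ie^{i\phi}$,
\begin{equation}
\begin{aligned}
dI/ds&=-2IX_1,& X_1&=\gamma+g\sin\phi+\kappa I\sin2\phi,\\
d\phi/ds&=-2X_2,& X_2&=\sigma+g\cos\phi+I\chi(\phi).
\end{aligned}\label{eq:plane}
\end{equation}
These equations are invariant under $(g,\phi)\to(-g,\phi+\pi)$ and under $(\sigma,\beta,\kappa,\phi)\to(-\sigma,-\beta,-\kappa,\pi-\phi)$. In analyzing them we may therefore take $g\le0$ and $\kappa\ge0$.

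\subsection{Linear response and saturation}

The linear part of Eq.~(\ref{eq:limit}) couples $A_1$ to $\bar A_2$, with complex frequencies
\begin{equation}
\sigma'\pm\sqrt{\sigma^2-g^2}-i\gamma .\label{eq:poles}
\end{equation}
All other modes decay at the rate $\gamma$. For $|g|\ne g_0$ the origin is hyperbolic, and its stability type survives the small remainder. This proves (R1). For $|g|>g_0$ there are two real unstable directions.

The following trapping argument gives control for infinite times. Suppose that the flow on $w=0$ carries a compact set $\mathcal B$ into its interior in a time $T$. For small $r$, the time-$T$ flow of Eq.~(\ref{eq:limit}) then carries $\mathcal B\times\{W\le r^2\}$ into its interior, because $W$ decays and affects $A_1$ and $A_2$ only at order $W$. By Gronwall's inequality the exact solution differs from the limit one by $O(\sqrt\epsilon)$ over any interval of length $T$. For small $\epsilon$ it therefore returns to this set at $T,2T,\dots$, and stays close to a limit orbit in between.

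To prove (R2), note that $e^{-i\phi}(X_2+iX_1)=Y_2+iY_1$, where
\[
Y_1=\gamma\cos\phi-Q\sin\phi,\qquad Y_2=-|g|+P\cos\phi+\gamma\sin\phi .
\]
With $R=\sqrt{Q^2+\gamma^2}$, the equilibria of Eq.~(\ref{eq:plane}) with $I>0$ are
\begin{equation}
(\cos\phi,\sin\phi)=\pm(Q,\gamma)/R,\qquad |g|=\pm G(I).\label{eq:equil}
\end{equation}
The Jacobian has trace $-2\gamma$. Since $(Y_1,Y_2)$ is a rotation of $(X_1,X_2)$, its determinant at an equilibrium is
\[
4I\frac{\partial(Y_1,Y_2)}{\partial(I,\phi)}=-4I\,\frac{\partial Y_1}{\partial\phi}\,\frac{dY_2}{dI}\Big|_{Y_1=0}=4IR\,G'(I).
\]
The equilibrium is therefore attracting if $G'>0$ and is a saddle if $G'<0$. Because $D$ decays and the remaining phase is cyclic, an attracting equilibrium corresponds to an asymptotically stable circle in $(A_1,A_2)$. Taking $\mathcal B$ to be a small neighborhood of that circle proves (R2).

To prove (R3), consider on $w=0$ the function
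\[
E=\operatorname{sgn}(\beta)(Z_2+Z_4)+cD^2=E_2+E_4,
\]
split into its quadratic and quartic parts. On $D=0$ we have $E_4\ge(|\beta|-|\kappa|)I^2$. By compactness of the unit sphere, $E_4$ is positive definite for large $c$. The Hamiltonian part of the flow conserves $E$, so
\begin{equation}
dE/ds=-\gamma(2E_2+4E_4)\le-2\gamma E .
\end{equation}
The set $\mathcal B=\{E\le1\}$ is a compact neighborhood of the origin and is carried into its interior. The trapping argument gives (R3).

\subsection{Ejection transition}

Let $\kappa>|\beta|$. We first locate the threshold, then follow the unstable orbit of the limit system, and finally continue the growth in the exact equations.

\emph{Threshold.} Here $Q$ decreases linearly with $I$, and $P=\ell Q+(1-\ell)\sigma$. Differentiation shows that $R^3\,dG/dQ$ is the left side of Eq.~(\ref{eq:cubic}), which is strictly decreasing in $Q$. So $G$, extended to all real $I$, has a single critical point, a maximum, and $G\to-\infty$ as $I\to\infty$. Also $G'(0)=(\beta+\kappa)\sigma/g_0$. The maximum thus lies at $I>0$ exactly when $\sigma>0$. In that case each $|g|\in(g_0,g_c)$ gives a root with $G'>0$. This proves the last two sentences of (R4). From now on $|g|>g_c$.

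\emph{Escape in the limit system.} The function $\chi$ has zeros $\phi_-\in(0,\pi/2)$ and $\phi_+=\pi-\phi_-$, and is negative between them. We claim that
\begin{equation}
\sigma\le g_c\cos\phi_- .\label{eq:barrier}
\end{equation}
If $\sigma/g_0\le\cos\phi_-$ this is immediate. Otherwise $Q/R$, which falls from $\sigma/g_0$ toward $-1$, equals $\cos\phi_-$ at some $I>0$. Then $(I,\phi_-)$ would be an equilibrium for the coupling $g=-G(I)$. The equation $X_2=0$ gives $\sigma=G(I)\cos\phi_-$, and Eq.~(\ref{eq:barrier}) follows.

The strip $\Sigma=\{I\ge0,\ \phi_-\le\phi\le\pi\}$ is consequently forward invariant, since
\[
\frac{d\phi}{ds}\Big|_{\phi_-}=2(|g|\cos\phi_--\sigma)>0,\qquad
\frac{d\phi}{ds}\Big|_{\pi}=-2[\sigma+|g|+(\beta+\kappa)I]<0 .
\]
By Eq.~(\ref{eq:equil}), an equilibrium in $\Sigma$ with $I>0$ would require $|g|=G(I)$, which is impossible. The only equilibrium in $\Sigma$ is $I=0$, $\cos\phi=\sigma/|g|$. It is a saddle whose stable manifold lies in the line $I=0$.

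The unstable manifold of $A=0$ lies in $w=D=0$ and projects onto the unstable orbit of this saddle. Suppose that orbit were bounded. By the Poincar\'e--Bendixson theorem its limit set would be the saddle, a periodic orbit or a homoclinic loop. A periodic orbit would enclose an equilibrium with $I>0$. The other two cases require an orbit with $I>0$ on the stable manifold. The orbit is therefore unbounded.

It also reaches arbitrarily large $I$ with $\phi$ arbitrarily near $\phi_+$. To see this, use the time $s'=\int I\,ds$. For $I\ge L_1$,
\[
d\phi/ds'=-2\chi(\phi)+O(1/L_1),\qquad d\ln I/ds'=-2\kappa\sin2\phi+O(1/L_1).
\]
Fix $\phi_1\in(\phi_-,\pi/2)$ and take $L_1$ large, so that $I$ decreases when $\phi\in[\phi_-,\phi_1]$. Consider the last crossing of $I=L_1$ before the orbit first reaches $L_2\gg L_1$. At that crossing $\phi\in[\phi_1,\pi]$. On this interval $-\chi$ points toward $\phi_+$ and vanishes only there. Hence $\phi$ enters a prescribed neighborhood of $\phi_+$ within a bounded time $s'$ and stays in it. The passage to $L_2$ takes a time at least proportional to $\ln(L_2/L_1)$, which is longer if $L_2$ is large enough.

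\emph{Growth to finite amplitude.} The limit system controls only $|a|=O(\sqrt\epsilon)$, so we return to the unscaled Eq.~(\ref{eq:nf}). With $a_1a_2=Ie^{i\phi}$, define the region
\[
\mathcal C:\qquad L\epsilon\le I\le I_0,\quad|\phi-\phi_+|\le\theta,\quad|D|\le\theta^2I,\quad W\le\theta^3I .
\]
Put $\lambda=\chi'(\phi_+)=-2\kappa\sin2\phi_+=2\sqrt{\kappa^2-\beta^2}$. The quartic terms change $D$ at a rate $O(|a|^2W)$ and $W$ at a rate $O(|a|W^{3/2})$. Hence in $\mathcal C$
\begin{equation}
\begin{aligned}
\dot I/I^2&=\lambda+O(\theta)+O(\omega_*),&\qquad
\dot\phi/I&=-2\lambda(\phi-\phi_+)+O(\theta^2)+O(\omega_*),\\
\dot D/I^2&=O(\theta^3)+O(\omega_*),&
\dot W/I^2&=O(\theta^{9/2})+O(\omega_*),
\end{aligned}\label{eq:cone}
\end{equation}
where $\omega_*=\epsilon/I+\sqrt I$. Only the constant multiplying $\epsilon/I$ depends on the impurity, damping and detuning.

Choose $\theta$ small. Then choose $I_0$ small and $L$ large, so that the $O(\omega_*)$ terms are below $\theta^4$. On the three lateral faces of $\mathcal C$, the quantities $|\phi-\phi_+|$, $|D|/I$ and $W/I$ have the respective derivatives
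\[
-2\lambda\theta I\,[1+O(\theta)],\qquad-\lambda\theta^2I\,[1+O(\theta)],\qquad-\lambda\theta^3I\,[1+O(\theta)].
\]
All are negative, and $\dot I\ge\lambda I^2/2$ throughout $\mathcal C$. A solution that enters $\mathcal C$ must therefore leave through $I=I_0$, where $|a|\ge r_0=\sqrt{2I_0}$. The numbers $\theta$ and $I_0$ depend only on the pure undamped lattice and its ILM.

\emph{Joining the two stages.} Fix a small ball $|A|\le r$. By the stable manifold theorem for small time-dependent perturbations of a hyperbolic point,\cite{Hale} the exact solutions that never leave this ball form the local stable manifold, of codimension two.

Suppose (R4) were false. There would then be $\epsilon_n\to0$ and solutions with $A_n(0)\to0$ that leave the ball but are never ejected. Their first exit times $s_n$ tend to infinity, since $|dA/ds|\le\text{const}\,|A|$ in the ball. A subsequence of $A_n(s_n+s)$ converges to a solution of Eq.~(\ref{eq:limit}) that has $|A(0)|=r$ and stays in the ball for $s\le0$. This solution lies on the unstable manifold, so at a finite time it has $I>L$, $|\phi-\phi_+|<\theta$ and $D=W=0$. By continuous dependence the $n$th exact solution enters $\mathcal C$ for large $n$, and is ejected. This contradiction completes the proof of (R4).

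\subsection{\label{sec:array}Weakly coupled di-element array}

We prove (R5) by continuation from uncoupled oscillators, in the manner of MacKay and Aubry.\cite{MA} Take Eq.~(\ref{eq:V}) on a ring with $N$ even, equal masses $m$, $k_{4I}=0$, and first and second neighbor springs. For a length $x_*$ and a small number $\mu$, set
\[
k_{2O,i}=m\Omega^2(1-2\mu\Delta_i),\quad k_{2I}^{(j)}=2\mu m\Omega^2C_j,\quad 3k_{4O}x_*^2=2\mu m\Omega^2,\quad\alpha=4\mu\Omega^2x_*h .
\]
Here $\Delta_i=\Delta_a$ for even $i$ and $\Delta_b$ for odd $i$. Write $x_i=x_*(\psi_ie^{-i\Omega t}+\text{c.c.})$. In the time $\mu\Omega t$, averaging gives the Hamiltonian
\begin{equation}
\mathcal H=\sum_i\Big[\tfrac12|\psi_i|^4-\Delta_i|\psi_i|^2-h(\psi_i+\bar\psi_i)+\sum_{j=1,2}C_j|\psi_i-\psi_{i+j}|^2\Big]+O(\mu).
\end{equation}
We work first at leading order on the infinite chain and restore the corrections at the end.

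\emph{Single cantilever.} A real steady state obeys $\psi^3-\Delta\psi=h$. Put $p=\psi^2-\Delta$, $q=3\psi^2-\Delta$ and $\zeta=p/q$. A deviation $(X+iY)/\sqrt2$ has quadratic energy $\frac12(qX^2+pY^2)$. For $\zeta>0$ its frequency is $\operatorname{sgn}(q)\,\omega$ with $\omega=\sqrt{pq}$, and its canonical amplitude is $b=(\zeta^{-1/4}X+i\zeta^{1/4}Y)/\sqrt2$. Differentiation of the steady state gives
\begin{equation}
\partial\omega/\partial h=\psi(1+3\zeta)/\omega,\qquad\partial\omega^2/\partial\Delta=p(1-3\zeta).\label{eq:deriv}
\end{equation}

The intensity $n=|\psi|^2$ of a general motion obeys $\dot n^2=4h^2n-(\frac12n^2-\Delta n-\mathcal H)^2$. If $u$ and $e$ are the deviations of $n$ and $\mathcal H$ from their steady values, then
\[
\ddot u+\omega^2u+\tfrac32pu^2+\tfrac12u^3=e(p+u).
\]
To first order in $e$, the right side shifts the frequency by $e(3\zeta-1)/(2\omega)$. The squared amplitude of $u$ is $2(1-\zeta)e$, so the standard anharmonic correction\cite{LL} adds $3e(1-5\zeta)(1-\zeta)/(8\omega)$. Since $e=\operatorname{sgn}(q)\,\omega|b|^2$, the quartic normal form of one cantilever is $\hat\beta|b|^4$, with
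\begin{equation}
\hat\beta=(15\zeta^2-6\zeta-1)/16 .
\end{equation}

Choose $h=8/35$, $\Delta_a=27/35$ and $\Delta_b=216/245$. The uncoupled ILM consists of the steady states in Table~\ref{tab:states}. The central site and the odd sites have opposite frequencies $\pm\omega_0$, with $\omega_0=\sqrt{624}/35\approx0.714$.

\begin{table}
\caption{\label{tab:states}Uncoupled ILM. Here $B=(1-\sqrt{3/35})/2$.}
\begin{tabular}{lcccc}
\hline
sites & $\psi$ & frequency & $\zeta$ & $\hat\beta$\\
\hline
$i=0$ & $1$ & $+\omega_0$ & $\zeta_0=4/39$ & $\hat\beta_0=-739/8112$\\
odd $i$ & $-2/7$ & $-\omega_0$ & $\zeta_b=49/39$ & $\hat\beta_b=7676/8112$\\
even $i\neq0$ & $-B$ & $\approx-0.506$ & & \\
\hline
\end{tabular}
\end{table}

\emph{Linear modes.} Let $b$ be the amplitude at site 0 and $c_i$ the amplitudes at the odd sites. To first order in $C_j$ their resonant quadratic Hamiltonian is a multiple of $|b|^2-\sum|c_i|^2$ plus
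\begin{equation}
d|b|^2+v(|c_1|^2+|c_{-1}|^2)-J\sum_{i\ \rm odd}(\bar c_ic_{i+2}+\text{c.c.})+\Gamma[b(c_1+c_{-1})+\text{c.c.}].\label{eq:lin}
\end{equation}
The sites $\pm1$ feel an extra drive $C_1(1+B)$ from the ILM, which gives $v$ through Eq.~(\ref{eq:deriv}). The terms $-C_j(XX'+YY')$ between two sites give $J$ and $\Gamma$. The values are
\begin{gather*}
v=\frac{124(1+B)}{91\,\omega_0}C_1,\qquad J=\frac{\zeta_b^{1/2}+\zeta_b^{-1/2}}2C_2=\frac{44\,C_2}{7\sqrt{39}},\\
\Gamma=\frac{(\zeta_0\zeta_b)^{-1/4}-(\zeta_0\zeta_b)^{1/4}}2C_1=\frac{25\,C_1}{2\sqrt{546}} .
\end{gather*}
By Eq.~(\ref{eq:deriv}), $d$ can be set freely by a change of $\Delta_a$ of order $C_j$.

Let $\mathcal L$ be the matrix of the $v$ and $J$ terms, and let $\mathbf u$ equal one at $i=\pm1$ and zero elsewhere. The eigenvalue problem is
\[
zc=\mathcal Lc+\Gamma\bar b\,\mathbf u,\qquad z\bar b=-d\bar b-\Gamma\,\mathbf u\cdot c .
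\]
Its only antisymmetric bound state is the even LLM,
\begin{equation}
c_{\pm(2l+1)}=\pm\rho^{\,l},\qquad\rho=-\frac J{v+J},\qquad z_0=-J(\rho+\rho^{-1})>2J .
\end{equation}
For $d=-z_0-\Gamma^2/J$ there is a symmetric solution with the same eigenvalue, $c_{\pm(2l+1)}=\Gamma\bar b\rho^{\,l}/(2J)$. This is the NF, tuned to Eq.~(\ref{eq:sum}). It has the positive norm required in (A2) provided that
\begin{equation}
\eta=\frac{\sum|c_i|^2}{|b|^2}=\frac{\Gamma^2}{2J^2(1-\rho^2)}<1 .
\end{equation}

The conserved form $|b|^2-\sum|c_i|^2$ is then negative definite on the invariant complement of the NF. All the remaining eigenvalues are therefore real and semisimple.

They also lie below $z_0$. In the antisymmetric class they lie in the band $[-2J,2J]$. In the symmetric class $\mathcal L$ is a half chain with end potential $v-J$ in place of $v+J$, so its spectrum is below $z_0$. An eigenvalue $z\ge z_0$ must then be a zero of $z+d+\Gamma^2\mathbf u\cdot(z-\mathcal L)^{-1}\mathbf u$. For $z\ge z_0$ this function has derivative $1-\Gamma^2\|(z-\mathcal L)^{-1}\mathbf u\|^2\ge1-\eta>0$, so $z_0$ is its only zero there.

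It follows that every $\nu_k$ with $k\ge3$ either lies strictly below $-\nu$ and near $-0.714$, or lies near $-0.506$. These facts give all the inequalities in (A3). In physical units the $\nu_k$ are $O(\mu\Omega)$, so nonzero multiples of $\Omega$ do not enter.

\emph{Nonlinear coefficients.} Put $S=\eta/(1-\eta)$. In terms of normalized mode amplitudes,
\begin{equation}
b=\sqrt{1+S}\,a_1,\qquad c_{\pm(2l+1)}=\sqrt{\tfrac12(1-\rho^2)}\;\rho^{\,l}\,(\sqrt S\,\bar a_1\pm a_2).\label{eq:vec}
\end{equation}
Insert these in $\hat\beta_0|b|^4+\hat\beta_b\sum|c_i|^4$, and let $\Pi=(1-\rho^2)/[2(1+\rho^2)]$. The result is
\[
Z_4=\hat\beta_0(1+S)^2|a_1|^4+\Pi\hat\beta_b\big[(S|a_1|^2+|a_2|^2)^2+S(a_1a_2+\text{c.c.})^2\big].
\]
Therefore $\kappa=2\Pi\hat\beta_bS$ and $\beta=\kappa+(\hat\beta_0+\Pi\hat\beta_b)(1+S)^2$, so that
\begin{equation}
\frac\beta\kappa=1+\frac{1-\Lambda}{2\eta(1-\eta)},\qquad\Lambda=\frac{739}{3838}\,\frac{1+\rho^2}{1-\rho^2}.\label{eq:ratio}
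\end{equation}
The array is explosive for $1<\Lambda<1+4\eta(1-\eta)$ and saturating on either side of this interval. Table~\ref{tab:ex} gives one case of each kind. In this family the explosive interval is narrow and requires strong second neighbor coupling.

\begin{table}
\caption{\label{tab:ex}Two arrays that satisfy Eq.~(\ref{eq:sum}), evaluated from Eq.~(\ref{eq:ratio}).}
\begin{tabular}{cccccl}
\hline
$C_2/C_1$ & $|\rho|$ & $\eta$ & $\Lambda$ & $\beta/\kappa$ & class\\
\hline
$1/2$ & $0.1630$ & $0.580$ & $0.2031$ & $2.6$ & saturating\\
$12$ & $0.8237$ & $0.00305$ & $1.0055$ & $0.1$ & explosive\\
\hline
\end{tabular}
\end{table}

An impurity at site 1 adds a multiple of $|c_1|^2$ to Eq.~(\ref{eq:lin}), and the multiple is nonzero by Eq.~(\ref{eq:deriv}). By Eq.~(\ref{eq:vec}) this term contains $a_1a_2+\text{c.c.}$, so $g_1\ne0$.

\emph{Return to the exact lattice.} Take $N$ large, then $C_j$ small at fixed ratio, then $\mu$ small. The finite size corrections to the two localized modes are exponentially small. The nondegenerate steady state continues to a unique periodic solution, which inherits the symmetries in (A1).

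Within each mirror class no multipliers of opposite Krein signature coincide, so by Krein's theorem\cite{YS} they remain semisimple and on the unit circle. The NF eigenvalue has $dz/dd=-1/(1-\eta)\ne0$, while that of the LLM does not depend on $d$. Exact resonance can thus be restored by adjusting $\Delta_a$. The three-wave denominators stay away from zero, so the normalized coefficients converge to those found above. All remaining conditions are strict inequalities and persist, as they do when a small $k_{4I}>0$ is added. This proves (R5).

\subsection{Comparison with experiment}

According to Eq.~(\ref{eq:poles}), the even LLM and the mixing partner of the NF are separated in frequency by $\sqrt{\sigma^2-g^2}/\pi$. The peaks attract each other, in agreement with the pulling reported in Ref.~\onlinecite{Sato}. They merge at $|g|=|\sigma|$, before the ILM becomes unstable. At this order the resonances therefore satisfy Eq.~(\ref{eq:sum}) over the whole stable interval $|\sigma|\le|g|<g_0$.

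The weakest impurity that can destabilize the ILM is $|\delta|=\gamma/|g_1|$, attained when the driver is tuned to $\sigma=0$. A natural scale for $g_1$ is the frequency shift of one cantilever per unit $\delta$, namely $k_{2O}/(2m\Omega)$. For the published parameters this is $1.4\times10^5$~s$^{-1}$, and $\gamma=57$~s$^{-1}$. Their ratio gives $|\delta|\approx4\times10^{-4}$, the impurity strength quoted for the attraction experiment, in which the driver was scanned. This is only an order of magnitude estimate, because the overlap in Eq.~(\ref{eq:gs}) has been replaced by one.

At a fixed driver frequency the linear thresholds solve $g_1^2\delta^2=(\sigma_0+\sigma_1\delta)^2+\gamma^2$. They can be much larger than $\gamma/|g_1|$, and they generally differ in size for hard and soft impurities. This is qualitatively consistent with the values $+0.0165$ and $-0.26$ simulated at fixed frequency in Ref.~\onlinecite{Sato}, although the second is too large for a weak impurity theory.

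That so weak an impurity produces a complete hop suggests that the SiN array is explosive. We have not evaluated Eq.~(\ref{eq:bk}) for that strongly coupled array, so this remains an inference. It can be tested without an impurity, because the derivation of Eq.~(\ref{eq:cone}) does not require $g\neq0$. At resonance, a stable ILM in a pure explosive lattice is ejected by a suitably phased excitation of the two modes with amplitude of order $\sqrt\gamma$. In a saturating lattice the response to such an excitation stays of that order.

\section{Conclusions}

For weak impurities and weak uniform damping, the symmetric placement of the NF and the even LLM permits parametric growth but does not decide its outcome. The outcome depends on the ratio $\kappa/\beta$, a property of the pure lattice. When $|\kappa|<|\beta|$ the ILM stays at its site for all time. When $|\kappa|>|\beta|$ and the coupling exceeds $\max G$, the lateral vibration reaches an amplitude independent of the impurity strength. Both cases occur in the cantilever model, so the frequency condition alone is not a general criterion for hopping. The analysis is local in phase space, and its constants may depend on the lattice length. Determining the site at which an ejected ILM is recaptured remains an open problem.

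\end{document}
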